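# Approximation Schemes for a Proportionate Flow Shop with Arbitrarily Many Batching Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study proportionate flow shops of batching machines in which the number $m$ of machines is part of the input. The known exact algorithms take time $n^{\Theta(m^2)}$ for $n$ jobs, and the best known approximation ratio is $2$. We show that the makespan and the total completion time with release dates can be approximated within $1+\varepsilon$ for every $\varepsilon>0$. The running time is $f(\varepsilon)\,m^{O(\varepsilon^{-2}\log\log m)}$ times a fixed polynomial in the input length. If the batch capacities, or the ratios between the processing times, are bounded by a constant, we obtain a polynomial time approximation scheme. Without release dates, both results extend to the weighted total completion time. They also give the optimal cost for every regular sum or bottleneck objective on machines that are faster by a factor of $1+\varepsilon$.

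## 1 Introduction

Many production lines consist of machines that treat several items at once, such as ovens in semiconductor plants or pipetting robots in the production of individualized drugs. The operator of such a machine can start a partly filled batch now or wait for further items. On a long line these decisions interact, because each batch determines how the items arrive at the later machines. This paper shows that they can be coordinated almost optimally on lines of any length.

Formally, jobs $J_1,\dots,J_n$ visit machines $M_1,\dots,M_m$ in this order. Job $J_j$ becomes available at its *release date* $r_j\ge0$, and we number the jobs so that $r_1\le\dots\le r_n$. Machine $M_i$ processes one *batch* of at most $b_i$ jobs at a time. The jobs of a batch start together and finish $p_i>0$ time units later. This model is the *proportionate flow shop of batching machines* (PFB). For an objective function $f$ of the completion times $C_j$ on $M_m$, it is denoted by
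$$F\mid r_j,\ p_{ij}=p_i,\ p\text{-batch},\ b_i\mid f.$$
Our main objectives are the makespan $C_{\max}$ and the total completion time $\sum C_j$. The jobs are listed individually in the input, whose length is $|I|$. We write $P=p_1+\dots+p_m$.

**Example 1.** Let two jobs be released at time $0$, and let $p_1=b_1=1$, $p_2=T\geq 1$ and $b_2=2$. If $M_2$ starts as soon as a job is available, the makespan is $2T+1$. If it waits for one time unit, the makespan is $T+2$. A single batching decision can thus cost a factor close to $2$.

The paper is organized as follows. The rest of this section reviews the literature and describes our results. Section 2 reduces the problem to finding a small family of timetables. Section 3 proves two structural properties of near-optimal schedules. Section 4 uses them in a dynamic program for arbitrary instances, and Section 5 gives the polynomial time scheme. Section 6 derives the consequences for specific objectives, and Section 7 concludes.

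### 1.1 Literature

A single batching machine with equal processing times was studied by Ikura and Gimple (1986) and Baptiste (2000). Polynomial time algorithms for two machines are due to Ahmadi et al. (1992), Sung and Yoon (1997), and Sung and Kim (2003). Sung et al. (2000) gave reduction rules and heuristics for longer lines.

Our starting point is the work of Hertrich et al. (2020). They minimize the makespan in time $O(n^{m^2+2m-2})$ and the total completion time in time $O(n^{m^2+4m+1})$, and they treat further objectives without release dates. Among their directions for future work are the case in which $m$ is part of the input and the design of approximation algorithms. Hertrich et al. (2022) showed that the Never-Wait rule, which starts a batch whenever possible, has ratio $2$ for any number of machines, even online. To our knowledge, no better ratio was known for arbitrary $m$, even in quasi-polynomial time.

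For comparison, makespan minimization in the ordinary flow shop has a polynomial time approximation scheme (PTAS) for fixed $m$ (Hall 1998). When $m$ is part of the input, it cannot be approximated within a factor below $5/4$ unless $\mathrm P=\mathrm{NP}$ (Williamson et al. 1997).

Several of our tools come from other areas.

- Recursive dissection with logarithmically many portals is due to Arora (1998).
- Das and Mathieu (2015) combined it with geometric rounding of counts for capacitated vehicle routing. For that problem, Sitters (2025) obtained a running time of the same form as ours.
- Choosing a size threshold by averaging is standard in shop scheduling; see Sevastianov and Woeginger (1998).
- The min-plus description of queues in series used in Section 5 is familiar from network calculus (Le Boudec and Thiran 2001).

### 1.2 Our results

Let $C_{(j)}(S)$ be the $j$-th smallest completion time in a schedule $S$. We compute an approximate Pareto set, in the sense of Papadimitriou and Yannakakis (2000), for these $n$ values.

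**Definition 2.** An *$\varepsilon$-cover* is a set of feasible schedules that contains, for every feasible schedule $S$, a schedule $S'$ with $C_{(j)}(S')\le(1+\varepsilon)C_{(j)}(S)$ for all $j$.

Theorem 12 computes an $\varepsilon$-cover of any instance in time $f(\varepsilon)\,m^{O(\varepsilon^{-2}\log\log m)}|I|^{O(1)}$. Theorem 16 computes one in polynomial time if $b_{\max}$ or $p_{\max}/p_{\min}$ is bounded by a constant. Both algorithms are deterministic. Table 1 lists the consequences.

| Objective | Release dates | Guarantee |
|---|---|---|
| $C_{\max}$, $\sum C_j$ | arbitrary | $1+\varepsilon$ (previously $2$) |
| monotone symmetric norm of $(C_j)_j$ | arbitrary | $1+\varepsilon$ |
| $\sum w_jC_j$ | none | $1+\varepsilon$ |
| $\sum f_j(C_j)$, $\max f_j(C_j)$ with $f_j$ nondecreasing | none | optimal cost at speed $1+\varepsilon$ |

*Table 1. Guarantees for an arbitrary number of machines (Corollary 17).*

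The general running time is slightly superpolynomial, so we do not obtain a PTAS for all instances. The constants are also too large for practical use.

The algorithms dissect the plane whose axes are the machines and time. Two difficulties are specific to scheduling. First, a cut in time can meet a long queue at every machine, which is too much information to record. We show that queues can be moved to prescribed positions without delaying any job (Lemma 5). Second, rounding numbers of jobs overloads batches, and a job that misses its batch may be delayed badly. We show that spare capacity can be created beforehand by duplicating narrow groups of jobs (Lemma 8).

## 2 From Schedules to Timetables

We use the following known result.

**Lemma 3** (Hertrich et al. 2020, Lemma 2). *For every feasible schedule there is a feasible schedule with the same multiset of completion times that processes the jobs in index order on every machine.*

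In such a schedule, write the start time of $J_j$ on $M_i$ as $x_{ij}+p_1+\dots+p_{i-1}$. Then $C_j=x_{mj}+P$. The schedule is feasible if and only if $x_{1j}\ge r_j$ for all $j$ and

- **(P1)** $x_{ij}$ is nondecreasing in $i$ and in $j$;
- **(P2)** distinct values in row $i$ differ by at least $p_i$, and no value occurs there more than $b_i$ times.

We call a matrix with (P1) and (P2) a *plan*. From now on, time is measured in these shifted coordinates. The following operations on a nondecreasing row $i$ preserve (P2):

- adding delays that are nondecreasing in $j$, if consecutive delays are equal or differ by at least $p_i$;
- adding a delay that is a nondecreasing function of $x_{ij}$;
- rounding all entries up to multiples of $q$, where $p_i/q$ is a positive integer.

A *timetable* $X$ consists of sets $X_1,\dots,X_m\subseteq[0,\infty)$ such that distinct points of $X_i$ are at least $p_i$ apart. A *route* is a sequence $z_1\le\dots\le z_m$ with $z_i\in X_i$. A *fractional routing* assigns to each job a probability distribution over routes, such that the expected number of jobs at each point of $X_i$ is at most $b_i$. In the *greedy schedule* of $X$, machine $M_i$ takes at each point of $X_i$ as many available jobs as possible, in index order.

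**Lemma 4.** *Let $d_1\le\dots\le d_n$. Suppose that $X$ has a fractional routing in which all routes of $J_j$ satisfy $z_1\ge r_j$ and $z_m\le d_j$. Then its greedy schedule satisfies $C_j\le d_j+P$ for all $j$.*

*Proof.* Let $G_i(t)$ be the number of jobs that the greedy schedule processes on $M_i$ up to time $t$, and let $N_i(t)$ be the expected number in the routing. Let $G_0(t)=N_0(t)$ count the jobs with $r_j\le t$. For $z\in X_i$,
$$G_i(z)=\min\{G_{i-1}(z),\,G_i(z^-)+b_i\},\qquad N_i(z)\le\min\{N_{i-1}(z),\,N_i(z^-)+b_i\}.$$
Both functions are constant between points of $X_i$. Induction gives $G_i\ge N_i$, and hence $G_m(d_j)\ge j$. ∎

A *segment* is a set of consecutive machines, and its *weight* is the sum of their processing times. The *passage* of a job through a segment is the interval from its time on the first machine of the segment to its time on the last.

**Lemma 5** (Compaction). *Consider a plan and a segment of weight $w$. The rows of the segment can be changed so that we still have a plan, and every passage through the segment is contained in the old one and has length at most $4w$. If the plan and the processing times are integral, so is the new plan.*

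*Proof.* Let $M_{i^*}$ maximize $p_i/b_i$ in the segment, and let $\mu$ be this maximum. We keep row $i^*$ and replace the later rows of the segment one after another.

Consider such a row $i$. Write $p=p_i$ and $b=b_i$, and let $(a_j)$ be the new row $i-1$. Among the nondecreasing rows $y$ with (P2) and $a_j\le y_j\le x_{ij}$, choose one with minimum sum. These rows form a compact set that contains the old row. In the integral case we minimize over integral rows.

Let $B_1,B_2,\dots$ be the batches of $y$, at times $z_1<z_2<\cdots$. Call $j\in B_s$ *overdue* if $a_j\le z_s-2p$. Minimality has two consequences.

(a) If $B_s$ contains an overdue job, then $s>1$, $z_{s-1}>z_s-2p$, and $B_{s-1}$ is full. Indeed, the first job of $B_s$ is overdue. If $s=1$ or $z_{s-1}\le z_s-2p$, it could form its own batch at time $z_s-p$. Otherwise it could join $B_{s-1}$, unless that batch is full.

(b) If all jobs of $B_s$ are overdue, then $z_s=z_{s-1}+p$. Otherwise, by (a), the whole batch could be moved to time $z_{s-1}+p$.

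We claim that
$$y_j\le\max_{h\le j}\{a_h+(j-h)\mu\}+4p.\tag{1}$$
This is clear if $j$ is not overdue. Otherwise let $j\in B_s$, and let $t<s$ be the largest index such that $B_t$ contains a job $h$ that is not overdue. It exists by (a). By (a) and (b), the batches $B_t,\dots,B_{s-1}$ are full and $z_{s-1}=z_t+(s-1-t)p$. In particular, $j-h\ge(s-1-t)b$. Therefore
$$y_j<z_{s-1}+2p\le z_t+(j-h)\mu+2p<a_h+(j-h)\mu+4p,$$
which proves (1).

By (P2), we have $x_{i^*h}+(j-h)\mu\le x_{i^*j}+p_{i^*}$ for $h\le j$. Iterating (1), the new passage of $J_j$ thus ends no later than $x_{i^*j}+p_{i^*}+4\sum_{i>i^*}p_i$, where the sum ranges over the segment.

Conditions (P1) and (P2) are invariant under reversing time, the job order and the machine order simultaneously. The same argument therefore postpones the rows before $i^*$ so that the passage begins no earlier than $x_{i^*j}-p_{i^*}-4\sum_{i<i^*}p_i$. Its length is then at most $4w$. ∎

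Next we show that an additive approximation on a bounded horizon suffices.

**Definition 6.** A timetable *imitates* a plan $x$ *with delay $d$* if it has a fractional routing in which all routes of $J_j$ satisfy $z_1\ge x_{1j}$ and $z_m\le x_{mj}+d$. A set of timetables is an *$(H,d)$-family* if every plan with at most $n$ jobs and entries in $[0,H]$ is imitated with delay $d$ by one of its members.

For example, the *periodic timetable* $X_i=\{0,p_i,2p_i,\dots\}$ imitates every nonnegative plan with delay $P$. To see this, send $J_j$ along the route
$$z_i=p_i\left\lceil (x_{ij}+p_1+\dots+p_{i-1})/p_i\right\rceil.\tag{2}$$
We store each $X_i$ as a union of arithmetic progressions, so that greedy schedules can be computed in polynomial time.

**Lemma 7.** *Let $0<\varepsilon\le1$ and $H=7P/\varepsilon$. An $(H,\varepsilon P)$-family can be converted into an $\varepsilon$-cover in time polynomial in its size and in $|I|$.*

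*Proof.* In every timetable, delete the points after $H+P$, and add to $X_i$ all multiples of $p_i$ that are at least $H+2P$. Output the greedy schedules.

Let $S$ be feasible. Apply Lemma 3, and then Lemma 5 to the whole line. This gives a plan with $x_{1j}\ge r_j$, $x_{mj}+P\le C_{(j)}(S)$ and $x_{mj}-x_{1j}\le4P$.

The jobs with $x_{mj}\le H$ form a plan that some timetable of the family imitates with delay $\varepsilon P$. This routing uses no deleted point. Every other job has $x_{1j}>H-4P$. We route it by (2), with $x_{ij}+6P$ in place of $x_{ij}$. These routes use only added points and end by $x_{mj}+7P\le(1+\varepsilon)x_{mj}$. The claim follows from Lemma 4 with $d_j=x_{mj}+\varepsilon(x_{mj}+P)$. ∎

For the rest of the paper we fix $0<\varepsilon\le 1$ and put
$$H=7P/\varepsilon,\qquad \delta=\varepsilon^2/224.$$
Since $32\delta H=\varepsilon P$, our goal is an $(H,32\delta H)$-family.

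## 3 The Structure of Near-Optimal Plans

### 3.1 Creating spare capacity

For any sequence $\theta_k=2^{-k}\theta_0$ with $\theta_0>0$, summing a geometric series for each machine gives
$$\sum_{k\ge0}\theta_k\,\bigl|\{i:p_i>\theta_k\}\bigr|\le2P.\tag{3}$$

Given a threshold $\gamma$, call $M_i$ *big* if $p_i>\gamma$ and *small* otherwise. A *section* is a single big machine or a maximal segment of small machines. The number $N$ of sections is at most one more than twice the number of big machines. By (3), the products $\gamma N$ for $\gamma=H,H/2,H/4,\dots$ sum to at most $4P+2H\le6H$. We can therefore fix $\gamma=2^{-k}H$ with $k\le6/\delta^2$ such that
$$\gamma N\le\delta^2H.$$

Put $D=(H/\gamma+1)^2+1$. This integer is bounded by a function of $\varepsilon$. In the *split instance*, each job is replaced by $D$ consecutive jobs, called its *pieces*. A big machine has capacity $Db_i$, whereas a small machine has capacity only $(D-1)b_i$.

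**Lemma 8.** *For every plan $x$ with entries in $[0,H]$ there is a plan $y$ of the split instance such that each piece $h$ of $J_j$ satisfies $y_{1h}\ge x_{1j}$ and $y_{mh}\le x_{mj}+26\delta H$.*

*Proof.* Cut each section of small machines into segments of weight at most $2\gamma$, all but the last of weight more than $\gamma$. Compact these segments by Lemma 5, so that all passages through them have length at most $8\gamma$.

Within such a section, the *class* of a job is the vector of the numbers $\lfloor s/\gamma\rfloor$, where $s$ runs through the beginnings of its passages through the segments. This vector has at most $H/\gamma+1$ coordinates. Each lies in $\{0,\dots,H/\gamma\}$ and is nondecreasing in $j$. Hence there are at most $D-1$ classes, each consisting of consecutive jobs. On every machine of the section, the times of one class differ by less than $9\gamma$.

Put $\Delta=\gamma/\delta\ge11\gamma$, and consider the $t$-th section, big or small. A job with passage $[s,e]$ through this section belongs to the *group* $(a,a')=(\lfloor s/\Delta\rfloor,\lfloor e/\Delta\rfloor)$. Groups consist of consecutive jobs, and $a+a'$ increases strictly from one group to the next. Throughout the section, delay group $(a,a')$ by
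$$11\gamma(a+a')+2\Delta t.$$
On a big machine this is a nondecreasing function of time. There we give every piece the time of its job.

In a section of small machines we do more. In a group of $g$ jobs, choose a set $T$ of at least $g/(D-1)$ consecutive jobs from one class. Directly after the columns of $T$, insert a copy of these columns, delayed by a further $10\gamma$. Delay the jobs of the group that follow $T$ by a further $11\gamma$.

Consecutive delays of original columns are now equal or increase by at least $11\gamma$. On each machine, the copy is at least $\gamma$ later than all preceding columns and at least $\gamma$ earlier than all following ones. Since $p_i\le\gamma$, we have a plan for the section with capacities $b_i$. The group now has at least $gD/(D-1)$ columns. We assign its $gD$ pieces to these columns in order, at most $D-1$ to each. This respects the capacities $(D-1)b_i$.

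It remains to join the sections. Since $a\le a'$, every column of group $(a,a')$ in section $t$ lies in the interval
$$\bigl[\,a(\Delta+22\gamma)+2\Delta t,\ \ a'(\Delta+22\gamma)+2\Delta(t+1)\,\bigr].$$
The first group index of a job in section $t+1$ is at least its second group index in section $t$. So (P1) holds between sections. For $t=1$, the left end of the interval exceeds $x_{1j}$. For $t=N$, the right end is at most $x_{mj}+22\delta H+4N\gamma/\delta\le x_{mj}+26\delta H$. ∎

### 3.2 Aligning passages with time windows

Suppose that for each *level* $k=0,\dots,L$ we have a number $u_k>0$ and a partition of the machines into segments, called *$k$-parts*. We assume that the $(k-1)$-parts refine the $k$-parts. A $k$-part is *light* if its weight is at most $2u_k$. Every other $k$-part must be a single machine. Let
$$W\ge\frac{10}{\delta}\sum_{k=0}^L\frac{u_k}{2^k}.\tag{4}$$
The *$k$-windows* are the intervals $[\beta2^kW,(\beta+1)2^kW)$ for $\beta=0,1,\dots$.

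**Lemma 9.** *Every nonnegative plan $x$ can be transformed into a plan $y$ with $y_{1j}\ge x_{1j}$ and $y_{mj}\le x_{mj}/(1-\delta)$ in which, for every $k$, each passage through a light $k$-part*

1. *lies in one $k$-window and ends more than $2u_k$ before the end of that window, and*
2. *has length at most $20(u_0+\dots+u_k)$.*

*If $x$, $W$ and all $p_i$ and $u_k$ are integral, so is $y$.*

*Proof.* For $0\le k\le L+1$ put $S_k=2^k\bigl(W-10\sum_{l<k}u_l/2^l\bigr)$. Then $S_0=W$ and $S_k=S_{k+1}/2+10u_k$. By (4), the product of the numbers $\alpha_k=2S_k/S_{k+1}$ over $k=0,\dots,L$ is at most $1/(1-\delta)\le2$.

We perform rounds $k=L,L-1,\dots,0$. In round $k$ we first compact every light $k$-part, so that its passages have length at most $8u_k$. Then we delay each passage through a $k$-part by
$$10u_k\lfloor2t/S_{k+1}\rfloor,$$
where $t$ is the time at which the passage begins. These delays are nondecreasing in the job and in the part. In a light part, distinct delays differ by more than every processing time. In any other part, the delay is a nondecreasing function of the time on its only machine. So we again have a plan. The first row never decreases, and round $k$ multiplies each entry of the last row by at most $\alpha_k$.

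We claim that after round $k$, for all $k'\ge k$, each passage through a light $k'$-part lies in an interval
$$\bigl[\,\beta\,2^{k'-k}S_k,\ \ (\beta+1)2^{k'-k}S_k-2u_{k'}\bigr)\tag{5}$$
with $\beta$ an integer. For $k'=k$, take $\beta=\lfloor2t/S_{k+1}\rfloor$. The delayed passage begins in $[\beta S_k,\beta S_k+S_{k+1}/2)$ and has length at most $8u_k$, which gives (5).

For $k'>k$, the passage lay in the corresponding interval after round $k+1$, and compaction keeps it there. The values $\lfloor2t/S_{k+1}\rfloor$ that apply to it are thus at least $\beta2^{k'-k}$ and less than $(\beta+1)2^{k'-k}$. This gives (5) again. The case $k=0$ of the claim is property 1.

Finally, a passage through a light $k'$-part has length at most $8u_{k'}$ after round $k'$. A later round $k$ turns length $\ell$ into at most $\alpha_k\ell+10u_k$. Property 2 follows. ∎

## 4 A Dynamic Program for Arbitrary Instances

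### 4.1 The dissection

Choose the time unit so that $H=m$. Let $L$ satisfy $2m<2^L\le4m$, let $K$ be the least power of two with $K\ge10(L+1)/\delta$, and put $u_k=2^k/K$. Then (4) holds with $W=1$.

Give $M_i$ the position $\pi_i=\sum_{i'<i}\max\{p_{i'},1\}<2m$. A *$k$-block* is a nonempty set of all machines with a common value of $\lfloor\pi_i/2^k\rfloor$. The $0$-blocks are single machines, and there is one $L$-block.

To define the $k$-parts, group the machines by $\lfloor\pi_i/u_k\rfloor$. A machine with $p_i>u_k$ is the last of its group and becomes a part of its own. The other machines of the group form a light part. These partitions are nested, and each $k$-block consists of at most $2K$ of the $k$-parts.

A *cell* of level $k$ is a pair of a $k$-block and a $k$-window contained in $[0,2^L)$. For $k>0$, it splits into at most four cells of level $k-1$, its *children*. There are $O(m^2)$ cells. The unique cell of level $L$ is the *root*.

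Batch times on $M_i$ will be multiples of
$$q_i=\begin{cases}p_i&\text{if }p_i\le u_0,\\ p_i/K&\text{otherwise.}\end{cases}$$
Let $g_i=u_k+q_i$, where $k\le L$ is the highest level at which $M_i$ is the last machine of its block, and let $g_0=u_L$. There are at most $2^{L-k}$ blocks of level $k$, and $\sum q_i\le2m/K$. Hence
$$\sum_{i=0}^mg_i\le\frac{(L+2)2^L+2m}{K}\le\delta H.\tag{6}$$

A *relaxed route* on machines $M_a,\dots,M_e$ is a sequence of points $z_i\in X_i$ with
$$\lfloor z_i/g_i\rfloor\le\lfloor z_{i+1}/g_i\rfloor+1\qquad(a\le i<e).\tag{7}$$
Condition (7) follows from $z_i\le z_{i+1}+q_i$, and it implies $z_i<z_{i+1}+2g_i$.

A *local timetable* of a level-$k$ cell $(Q,[s,t))$ assigns to each $M_i\in Q$ a set $X_i$ of multiples of $q_i$ in $[s,t+q_i)$ whose points are at least $p_i$ apart. If $p_i\le u_k$, we require in addition that $X_i\subseteq[s,t-p_i]$.

### 4.2 Signatures

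The following data describe how a solution within a level-$k$ cell $(Q,[s,t))$ interacts with the other cells.

The *outline* of a local timetable lists the whole set $X_i$ for every big machine. For every machine with $p_i>u_k$, it lists the first and last point of $X_i$, or states that $X_i$ is empty.

Consider a relaxed route on machines $M_a,\dots,M_e$ that form a union of $k$-parts of $Q$. Its *type* consists of

- the indices $a$ and $e$;
- the *entry label* $\lfloor z_a/g_{a-1}\rfloor$, if $M_a$ is the first machine of $Q$;
- the *exit label* $\lfloor z_e/g_e\rfloor$, if $M_e$ is the last machine of $Q$;
- the point $z_i$ for every big machine on the route.

Put $\eta=1/(D(L+1))$. A *signature* consists of an outline and a set of types, each with a *volume* that is a power of $1+\eta$. A local timetable of a level-$k$ cell *supports* a signature if it has this outline and admits a nonnegative flow on its relaxed routes such that

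- the routes of each listed type together carry its volume, and
- each point on a small machine $M_i$ carries at most $(1+\eta)^{k+1}(D-1)b_i$.

No capacity constraint is needed on big machines, because the types determine the flow there.

Support can be tested by solving a fractional multicommodity flow problem in a layered network. To keep the network small, we merge those points of a small machine $M_i$ that agree in $\lfloor z/g_{i-1}\rfloor$ and in $\lfloor z/g_i\rfloor$, and add their capacities. Such points are interchangeable in (7) and in types. Since $g_i\geq 1/K$, this leaves $O(mK)$ nodes per small machine.

For the analysis, fix any plan $x$ with at most $n$ jobs and entries in $[0,H]$. Applying Lemma 8 and then Lemma 9 gives a plan $y$ of the split instance with
$$y_{1h}\ge x_{1j},\qquad y_{mh}\le x_{mj}+30\delta H<2^L\tag{8}$$
for each piece $h$ of $J_j$. Put $z_{ih}=q_i\lceil y_{ih}/q_i\rceil$. Rounding preserves (P2), and $z_{ih}\le z_{i+1,h}+q_i$.

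The *reference timetable* of a cell $(Q,[s,t))$ consists of the points $z_{ih}$ with $M_i\in Q$ and $y_{ih}\in[s,t)$. It is a local timetable: if $p_i\le u_k$, then Lemma 9 gives $z_{ih}<t-2u_k+q_i\le t-p_i$.

For a piece $h$, the machines of $Q$ with $y_{ih}\in[s,t)$ are consecutive. By Lemma 9 they form a union of $k$-parts. If there are any such machines, we say that $h$ *visits* the cell, and its points $z_{ih}$ on them form its *reference route*. The *reference signature* consists of the outline of the reference timetable and the types of the reference routes. The volume of a type is the number of pieces of this type, rounded up to a power of $1+\eta$.

**Lemma 10.** *For each cell, one can enumerate a list of at most $\Lambda=(KD\log 2n)^{O(K+D)}$ signatures that contains the reference signature for every choice of $x$.*

*Proof.* There are at most $H/\gamma$ big machines. Each has at most $4H/\gamma+2$ points, chosen from $O(KD)$ multiples of $q_i$. Together they have at most $4D$ points. The block contains at most $K$ machines with $p_i>u_k$, and each has at most $K^2+2$ possible points. So there are $(KD)^{O(K+D)}$ outlines.

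Fix the outline. Each of $a$ and $e$ has at most $2K$ possible values. Each label has at most $K+2$ possible values, because $g_i\ge u_k$ at both ends of a $k$-block and at most one multiple of $q_i$ lies in $[t,t+q_i)$. Including the points on big machines, there are thus $O(K+D)$ pairs consisting of a component of a type and a value of that component.

List the visiting pieces in index order. By (P1), the pieces that share such a pair form an interval of this list. These $O(K+D)$ intervals cut the list into $O(K+D)$ runs of pieces of equal type. The types are determined by naming the first and last run of each interval. This leaves $(K+D)^{O(K+D)}$ possibilities. Finally, each volume has $O(\eta^{-1}\log(Dn))$ possible values, and $\eta^{-1}\le KD$. ∎

### 4.3 The algorithm

**Algorithm 1.** Process the cells in order of increasing level.

1. Form the *candidates* of the cell.
   - At level $0$, if the machine is small and $p_i\le u_0$, the only candidate is the set of all multiples of $p_i$ in $[s,t-p_i]$. Otherwise all local timetables are candidates.
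   - At a higher level, form all unions of one stored timetable from each child. The candidates are those unions that are local timetables.
2. For each signature in the list of Lemma 10, store one candidate that supports it, if there is one.

Finally, output the timetables stored at the root, with each $X_i$ shifted forward by $2(g_0+\dots+g_{i-1})$.

**Lemma 11.** *In every cell, Algorithm 1 stores a timetable for the reference signature.*

*Proof.* We use induction on the level $k$. It suffices to find a candidate with the reference outline and the following property:

$(*)$ Each visiting piece has a probability distribution over relaxed routes of its reference type, such that the expected number of pieces at each point of a small machine $M_i$ is at most $(1+\eta)^k(D-1)b_i$.

Scaling the flow of each type by a factor of at most $1+\eta$ then shows that this candidate supports the reference signature.

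For $k=0$, some candidate contains the reference timetable and has the same outline. The reference routes give $(*)$.

For $k>0$, let $X$ be the union of the timetables stored for the reference signatures of the children. Let $\tau$ be the midpoint of the window.

We first check that $X$ is a candidate with the reference outline. If $p_i\le u_{k-1}$, the points of $M_i$ in each child lie at least $p_i$ before the end of that child's window. Their union therefore meets all requirements. If $p_i>u_{k-1}$, the first and last points of $M_i$ in each child are those of the reference timetable. Reference points from the two halves of the window belong to different batches, so they are at least $p_i$ apart. Thus the points of $X_i$ are at least $p_i$ apart, and its first and last points are those of the parent's reference timetable. On big machines, $X$ equals the reference timetable.

Now consider a visiting piece. Its reference route splits into consecutive subroutes, one for each child that it visits. In each of these children, draw a route of the same type from the supporting flow, normalized by the volume. A volume is at least the number of pieces of its type, so the bound in $(*)$ holds.

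Concatenate the drawn routes. We verify (7) at a junction between $M_i$ and $M_{i+1}$. If the two machines lie in different child blocks, then $\lfloor z_i/g_i\rfloor$ is an exit label and $\lfloor z_{i+1}/g_i\rfloor$ is an entry label. Both are as in the reference route, which satisfies (7). If they lie in the same child block, then the junction leads from the first half of the window to the second. In this case $z_i<\tau+q_i\le z_{i+1}+q_i$, and (7) follows.

Every component of the parent type is also a component of one of the child types. The concatenated route therefore has the reference type, which proves $(*)$. ∎

**Theorem 12.** *For every PFB instance and every $0<\varepsilon\le1$, an $\varepsilon$-cover can be computed in time*
$$f(\varepsilon)\cdot m^{O(\varepsilon^{-2}\log\log m)}\cdot|I|^{O(1)},$$
*where $f$ is computable and the hidden constants are absolute. For $m<4$, read $\log\log m$ as $1$.*

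*Proof.* By Lemma 7, it suffices to show that Algorithm 1 computes an $(H,32\delta H)$-family in this time. Given $x$, take the timetable stored for the reference signature of the root. As in the preceding proof, each piece receives a distribution over relaxed routes of its type. These routes now traverse all machines.

The expected number of pieces at a point of a small machine is at most
$$(1+\eta)^{L+1}(D-1)b_i\le e^{1/D}(D-1)b_i\le Db_i.$$
On a big machine, every piece uses its reference point, so the bound $Db_i$ holds there too. Let each job follow one of its $D$ pieces, chosen uniformly at random. Then the expected number of jobs at each point is at most $b_i$.

By (7), the final shift turns relaxed routes into routes. A route of piece $h$ has the reference entry label. After the shift it therefore begins no earlier than $z_{1h}-g_0+2g_0\ge y_{1h}$. It also has the reference exit label, so it ends no later than
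$$y_{mh}+q_m+g_m+2\sum_{i<m}g_i\le y_{mh}+2\delta H,$$
by (6). Together with (8), this shows that the output timetable imitates $x$ with delay $32\delta H$.

For the running time, consider first a cell of level $0$. A machine with $p_i>u_0$ has at most $K+2$ points out of $K^2+2$ possible ones. A big machine has at most $4D$ points out of $O(KD)$. So there are $(KD)^{O(K+D)}$ candidates. At higher levels there are at most $\Lambda^4$ candidates. Each candidate is tested against at most $\Lambda$ signatures, and each test takes time polynomial in $|I|$, $K$ and $D$.

Since $(\ln 2n)^a\le 2n\cdot a!$ for every positive integer $a$, the total time is
$$(KD)^{O(K+D)}|I|^{O(1)}\le D^{O(D)}K^{O(K)}|I|^{O(1)}.$$
Here $D$ is bounded in terms of $\varepsilon$, and $K=O(\varepsilon^{-2}\log 2m)$. If $\log m\ge1/\varepsilon$, then $K^{O(K)}=m^{O(\varepsilon^{-2}\log\log m)}$. Otherwise $K$ is bounded in terms of $\varepsilon$ as well. ∎

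## 5 Polynomial Time for Bounded Capacities or Comparable Processing Times

In this section we assume that $b_{\max}\le\kappa$ or $p_{\max}\le\kappa p_{\min}$. All hidden constants may depend on $\kappa$ and $\varepsilon$.

Each volume in Section 4 needs at least about $\log K$ bits. Here we round cumulative numbers of jobs additively, which needs only $O(K)$ bits per cell. The capacity lost by this rounding is recovered at the end, through additional batches that cross the whole line without waiting. We first simplify the instance.

**Lemma 14.** *There is an integer $R=O(1)$ for which one can construct, in polynomial time, a second line of machines and a time unit with the following properties.*

1. *The second line has at most $\min\{m,H\}$ machines. Its processing times are integers in $[1,R]$, and its capacities lie in $[b,Rb]$ for some integer $b\geq 1$.*
2. *Each of its timetables induces a timetable of the original line. For every plan $x$ of the original line with entries in $[0,H]$, the second line has an integral plan $x'$ with entries in $[0,2H]$ such that the following holds: if a timetable imitates $x'$ with delay $d$, the induced timetable imitates $x$ with delay $d+9\delta H$.*

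*Proof.* We make three changes. None decreases the first row of the plan, and each increases the last row by at most $3\delta H$.

*Step 1: bounding $p_{\max}/p_{\min}$.* This is needed only in the case $b_{\max}\le\kappa$. The plan then has at most $2\kappa H/p_{\max}$ jobs. By (3), there is a value $\theta=2^{-k}\delta p_{\max}/\kappa$ with $0\le k\le2\kappa/\delta$ such that the number $c$ of machines with $p_i>\theta$ satisfies $\kappa\theta c\le\delta H$.

Keep these $c\ge1$ machines. Replace every maximal segment of other machines by one machine with processing time $\theta$ and capacity $1$. A timetable for this new machine can be copied to all the machines it replaces.

On the $a$-th kept machine, delay $J_j$ by $\theta j'+\kappa\theta(a-1)$, where $j'$ is the last index in its batch. On a new machine preceded by $a$ kept machines, give $J_j$ its old time on the first replaced machine plus $\theta j+\kappa\theta a$. Since $j\le j'<j+\kappa$, this is a plan. No delay exceeds $2\delta H+\delta H$.

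Now $\rho=p_{\max}/p_{\min}=O(1)$. Moreover, the number of machines is at most $H/p_{\min}$. This is clear if no machine was replaced. Otherwise $p_{\min}=\theta$ and there are at most $3c$ machines.

*Step 2: bounding the capacities.* Let $b$ be the least capacity and $b'=b\lceil\rho/\delta\rceil$. The plan has at most $3bH/p_{\min}$ jobs. Delay $J_j$ by $p_{\max}\lfloor j/b'\rfloor\le3\delta H$ on all machines. No batch now has more than $b'$ jobs, so we replace $b_i$ by $\min\{b_i,b'\}$.

*Step 3: integrality.* Take $\delta p_{\min}$ as the time unit. Then $(1+\delta)p_i\ge\lceil p_i\rceil$. Replace $p_i$ by $\lceil p_i\rceil$, and replace every entry $t$ of the plan by $\lceil(1+\delta)t\rceil$. This preserves (P1) and (P2) and adds at most $2\delta H+1\le3\delta H$. ∎

From now on we work with the second line and write $m$ for its number of machines. Put $W=\lceil30R/\delta\rceil$. If $Rm\le\delta H$, the periodic timetable imitates every $x'$ with delay $\delta H$. If $H<W/\delta$, we can list all integral timetables in $[0,2H]$, as there are only $O(1)$ of them. We may therefore assume
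$$\max\{m,W/\delta\}\le H\le Rm/\delta.$$

Let $L$ be least with $2^L\ge4H$. Let $K$ be the least power of two with $K\ge c_0(L+1)$, where $c_0\geq 4$ is a constant chosen below. Then $2^K=m^{O(1)}$ for $m\ge 2$. Put $\nu_k=\lceil2^k/K\rceil$ and $u_k=R\nu_k$. Starting at $M_1$, cut the line into $k$-parts of $\nu_k$ machines and into $k$-blocks of $2^k$ machines; the last ones may be shorter. All parts are light, and the $k$-blocks are exactly the $(k+\log_2K)$-parts.

Apply Lemma 9 to $x'$, using the levels $0,\dots,L+\log_2K$. Condition (4) holds because $\sum u_k/2^k\le R\bigl(2+(L+1+\log_2K)/K\bigr)\le3R$. We obtain an integral plan $y$ with $y_{mj}\le x'_{mj}+3\delta H\le3H$. Define
$$A(i,t)=\bigl|\{j:y_{ij}<t\}\bigr|.$$

Cells of levels $0,\dots,L$ are formed from blocks and windows as before, now within $[0,2^LW)$. The *nodes* of a cell are the pairs $(i,t)$ with $M_i$ in its block and $t$ an integer in its window. Its *boundary* consists of the nodes on its first or last machine and those at its first or last time. Put
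$$e_k=b\,(2^k+\log_2K)/K.$$

**Lemma 15.** *For each level-$k$ cell one can enumerate $2^{O(K)}$ functions on its boundary such that, for every $x'$, one of them, $\tilde A$, satisfies*
$$\bigl|\tilde A(v')-\tilde A(v)-\bigl(A(v')-A(v)\bigr)\bigr|\le(R+1)e_k\tag{9}$$
*for all boundary nodes $v,v'$.*

*Proof.* The function $A$ is nonincreasing in $i$. It is nondecreasing in $t$ and grows by at most $Rb$ per time step. At a fixed time $t$, its difference between the first and last machine of the block counts the passages through the block that begin before $t$ and end at $t$ or later. By property 2 of Lemma 9, these passages have length $O(2^k+\log K)$. So there are $O(b(2^k+\log K))$ of them. Hence $A$ varies by $O(Ke_k)$ over the cell.

Subtract the minimum of $A$ over the cell. On the first and last machine, replace the value at $t$ by the value at $\nu_k\lfloor t/\nu_k\rfloor$, which lies in the same window. This lowers it by at most $Rb(\nu_k-1)\le Re_k$. Then round all boundary values down to multiples of $e_k$. The resulting function satisfies (9).

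At the first and last time of the window, $A$ is constant on each $k$-part, by property 1 of Lemma 9. Each of the four sides is thus described by a monotone sequence of $O(K)$ integers from a range of size $O(K)$. There are $2^{O(K)}$ such sequences. ∎

**Theorem 16.** *Fix $\kappa$ and $\varepsilon$. For PFB instances with $b_{\max}\le\kappa$ or $p_{\max}\le\kappa p_{\min}$, and with any number of machines, an $\varepsilon$-cover can be computed in polynomial time.*

*Proof.* We consider integral timetables that avoid the last $2R$ integers of every $0$-window. The union of such timetables on disjoint cells is again one. By Lemma 9, the batch times of $y$ form such a timetable.

A timetable defines arc costs on the grid of nodes. The arc $(i,t)\to(i+1,t)$ costs $0$. The arc $(i,t)\to(i,t+1)$ costs $b_i$ if $t\in X_i$ and $0$ otherwise. For the timetable of $y$, every path from $v$ to $v'$ costs at least $A(v')-A(v)$.

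For a path from $v$ to $v'$, let $n_l(v,v')$ be the number of level-$l$ cells that it visits. This number depends only on $v$ and $v'$. Put
$$E_k(v,v')=2(R+1)\sum_{l=0}^ke_l\,n_l(v,v'),\qquad E_{-1}=0.$$

*The dynamic program.* The candidates of a level-$0$ cell are all of its $O(1)$ timetables. The candidates of any other cell are the unions of stored timetables of its children. For each function $\tilde A$ from Lemma 15, we store one candidate, if there is one, in which every path between boundary nodes $v,v'$ satisfies
$$\text{cost}\ \ge\ \tilde A(v')-\tilde A(v)-(R+1)e_k-E_{k-1}(v,v').\tag{10}$$
This is tested by shortest path computations. The total time is $2^{O(K)}|I|^{O(1)}$, which is polynomial.

We claim that each level-$k$ cell stores a timetable in which every path between boundary nodes satisfies
$$\text{cost}\ \ge\ A(v')-A(v)-E_k(v,v').\tag{11}$$
First, some candidate satisfies (11) with $E_{k-1}$ in place of $E_k$. For $k=0$, this is the timetable of $y$. For $k>0$, take the union of the children's timetables given by induction. A path splits into paths between boundary nodes of distinct children. Along the arcs joining them, $A$ does not increase, since $y$ has no batch at the last time of a window. So the children's inequalities add up to the required one.

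This candidate passes test (10) for the function $\tilde A$ that satisfies (9). Hence some timetable is stored for $\tilde A$. By (9) and (10), that timetable satisfies (11), which proves the claim.

At the root, $n_l\le2\cdot2^{L-l}$. Therefore
$$E_L\le4(R+1)\,b\,2^L\,\frac{L+1+2\log_2K}{K}\le\frac{\delta bH}{W},\tag{12}$$
if $c_0$ is chosen large enough.

*Recovering the loss.* In each timetable stored at the root, add the points $W-R,\,2W-R,\,3W-R,\dots$ to every $X_i$. They are at least $R$ away from all other points. A path that spans $\ell$ time steps becomes more expensive by at least $b\lfloor\ell/W\rfloor$. We output these timetables.

Take an output timetable that satisfied (11), and run its greedy schedule with release dates $y_{1j}$. Let $G_i(t)$ be the number of jobs processed on $M_i$ before time $t$, and put $G_0(t)=A(1,t)$. Then $G_i(0)=0$ and
$$G_i(t+1)=\min\bigl\{G_{i-1}(t+1),\ G_i(t)+\text{cost of }(i,t)\to(i,t+1)\bigr\}.$$
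Unrolling this recursion shows that $G_m(t')$ equals $A(1,s)$ plus the cost of some path from $(1,s)$ to $(m,t')$, for some $0\le s\le t'$.

Fix a job $J_j$. Put $\ell=W\lceil\delta H/W\rceil\le2\delta H$ and $t'=y_{mj}+1+\ell$, which lies in the root window. If $s>y_{mj}$, then $G_m(t')\ge A(1,s)\ge j$. Otherwise the path spans at least $\ell$ time steps, and (11) and (12) give
$$G_m(t')\ge A(m,t')-\delta bH/W+b\ell/W\ge j.$$
So the timetable imitates $y$ with delay $2\delta H$, and hence $x'$ with delay $5\delta H$. By Lemma 14 we obtain an $(H,14\delta H)$-family for the original line. Lemma 7 completes the proof. ∎

## 6 Consequences for Specific Objectives

**Corollary 17.** *The following can be computed in the time of Theorem 12 for all instances, and in polynomial time under the assumptions of Theorem 16.*

1. *With arbitrary release dates: a $(1+\varepsilon)$-approximation for $C_{\max}$, for $\sum C_j$, and for every monotone symmetric norm of the completion times.*
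2. *Without release dates: a $(1+\varepsilon)$-approximation for $\sum w_jC_j$ with $w_j\geq 0$.*
3. *Without release dates: for $\sum f_j(C_j)$ or $\max f_j(C_j)$ with nondecreasing $f_j$, a schedule for the processing times $p_i/(1+\varepsilon)$ whose cost is at most the optimum for the processing times $p_i$.*

*The objective functions are assumed to be computable in polynomial time.*

*Proof.* For part 1, return the best schedule of an $\varepsilon$-cover.

Without release dates, the jobs can be assigned to the $n$ positions of a schedule in any order. For each schedule of the cover, we find the best order by solving a sum or bottleneck assignment problem. By Definition 2, some schedule of the cover has an order in which every job finishes within $1+\varepsilon$ times its completion time in a fixed optimal schedule. This proves part 2. For part 3, divide all times by $1+\varepsilon$ before solving the assignment problems. ∎

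Part 3 includes the maximum lateness, the weighted total tardiness and the weighted number of late jobs. It also follows that none of the problems in parts 1 and 2 is APX-hard, unless every problem in NP can be solved in time $|I|^{O(\log\log|I|)}$.

## 7 Conclusions and Future Work

We have shown that the makespan and the total completion time of a PFB with any number of machines can be approximated within $1+\varepsilon$, where the best previous ratio was $2$. The running time is almost polynomial in general. It is polynomial if the capacities are bounded or the processing times are comparable. The underlying family of timetables depends on the jobs only through their number, so it can be computed before the release dates are known.

The first remaining question is whether all instances admit a PTAS. The method of Section 5 relies on batches that cross the line without waiting and carry a constant fraction of the local flow. When both capacities and processing times vary widely, such batches can be too small.

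The second question concerns release dates combined with weights or due dates. Optimal schedules may then require jobs to overtake each other (Hertrich et al. 2020), whereas Lemma 5 uses a common job order. Finally, our transformations stretch time by a factor close to $1$, which is too much for flow time objectives. It would be interesting to know whether the ratio $2$ of the Never-Wait rule can be improved offline for those objectives too.
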